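\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Complete and periodic solutions]{Complete and periodic solutions for critical poly-harmonic equations with arbitrary periodic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35B33, 53C21; Secondary 35B27, 35J30}
\keywords{Prescribed scalar curvature, Poly-harmonic equations, Complete conformal metrics, Periodic solutions, Homogenization}

\begin{abstract}
We study the equation
\[
(-\Delta)^m u=K(y)u^{\frac{N+2m}{N-2m}},\qquad u>0\quad\text{in }\R^N,
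\]
where $N>2m$ and $K$ is smooth and periodic. Nothing is assumed about the critical points or the oscillation of $K$. If $K$ has positive mean, we prove that some solution defines a complete conformal metric if and only if $K$ is not constant. If $K>0$, we prove that some solution is periodic in $k$ variables if and only if $K$ is not constant and $k<\frac{N-2m}2$. For $m=1$ we also treat zero and negative mean. It follows that a smooth periodic function on $\R^3$ or $\R^4$ which is positive somewhere is the scalar curvature of a complete conformal metric if and only if it is not constant. This last statement fails in every higher dimension.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the entire solutions of
$$
(-\Delta)^m u=K(y)u^{\frac{N+2m}{N-2m}},\qquad u>0\quad\text{in }\R^N,\eqno{(P)}
$$
where $m\ge1$ is an integer, $N>2m$, and $K$ is periodic. Up to a positive constant factor, $K$ is the $Q$-curvature of order $2m$ of the metric $u^{4/(N-2m)}|dy|^2$, and it is the scalar curvature when $m=1$. We call $u$ \emph{complete} if this metric is complete.

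If $K$ is a positive constant, every solution is a standard bubble \cite{CGS,WX}, so no solution is complete or periodic in any direction. For $m=1$, the study of variable $K$ goes back to Ni \cite{Ni} and Ding and Ni \cite{DN}, who dealt with decaying or radial functions. The periodic case was opened by Li \cite{L1,L2,L3}. He glued finitely many bubbles near isolated sets of maximum points of $K$, under a flatness condition in high dimensions. Related constructions are in \cite{Y,WY}. Li, Wei and Xu \cite{LWX} then placed bubbles on an infinite lattice of dimension $k<\frac{N-2}2$ and showed that this range is optimal. Deng, Lin and Yan \cite{DLY} obtained periodicity from local uniqueness when $k=1$.

For general $m$, Guo, Peng and Yan \cite{GPY} constructed solutions periodic in $k<\frac{N-2m}2$ variables and proved their local uniqueness. See \cite{NTW,WZ} for related problems with other operators. In \cite{LWX,DLY,GPY}, $K$ must have a critical point near which
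\begin{equation}\label{flat}
K(y)=K(0)+\sum_{i=1}^Na_i|y_i|^\beta+o(|y|^\beta),\qquad a_i\ne0,\quad\sum_ia_i<0,\quad N-2m<\beta<N.
\end{equation}
Since $N-2m>2k\ge2$, this excludes every Morse function. All these constructions use narrow bubbles, which see only the local shape of $K$, and so some local hypothesis is built into them.

We have two aims. The first is to show that periodicity alone produces solutions, with no local hypothesis at all. The second is to decide which periodic functions are curvatures of complete conformal metrics. Our conditions are:

\smallskip
$(A_1)$ $K\in C^\infty(\R^N)$ is $1$-periodic in each variable;

$(A_2)$ $K$ is not constant.
\smallskip

Some notation is needed for the statements. Put
\[
a=\frac{N-2m}2,\qquad p=\frac{N+2m}{N-2m},\qquad\text{so that}\quad a(p-1)=2m,\quad a(p+1)=N.
\]
Let $G(y)=c_{N,m}|y|^{-2a}$ be the fundamental solution of $(-\Delta)^m$. Let $U(y)=U(0)(1+|y|^2)^{-a}$ be the bubble with $U=G*U^p$, and let $U_{x,\lambda}(y)=\lambda^{-a}U(\frac{y-x}\lambda)$. Thus $\lambda$ is the \emph{width} of the bubble. A bar denotes the mean over $[0,1]^N$. Let $\chi$ be the periodic solution of $(-\Delta)^m\chi=K-\bar K$ with $\bar\chi=0$, and set
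\begin{equation}\label{kappa}
\kappa=p\,\overline{K\chi}=p\sum_{j\in\Z^N\setminus\{0\}}\frac{|\hat K(j)|^2}{|2\pi j|^{2m}},\qquad C_1=\int_{\R^N}U^p,\qquad C_2=\frac{m\kappa}p\int_{\R^N}U^{2p}.
\end{equation}
Condition $(A_2)$ says exactly that $\kappa>0$. Multiplying $u$ by a constant multiplies $K$ by a constant, so a positive mean can be normalized to $1$.

\begin{theorem}\label{th1}
Let $N>2m$, and let $K$ satisfy $(A_1)$ and $\bar K>0$. Then $(P)$ has a complete solution if and only if $(A_2)$ holds.

More precisely, if $\bar K=1$ and $(A_2)$ holds, then for every large $\lambda$ there is a solution
\begin{equation}\label{tower}
u=(1+o(1))\sum_{j=1}^\infty U_{0,\lambda_j},\qquad\lambda_1=(1+o(1))\lambda,\qquad\Big(\frac{\lambda_j}{\lambda_{j+1}}\Big)^a=\frac{C_2+o(1)}{aC_1U(0)}\,\lambda^{-2m},
\end{equation}
where $o(1)\to0$ as $\lambda\to\infty$, uniformly in $y$ and $j$. The function $(1+|y|)^au(y)$ lies between two positive constants.
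\end{theorem}

The next theorem removes \eqref{flat} from the construction of periodic solutions. Let $Q_k=\Z^k\times\{0\}\subset\R^N$ and $\Gamma=\sum_{P\in Q_k\setminus\{0\}}G(P)$.

\begin{theorem}\label{th2}
Let $K>0$ satisfy $(A_1)$, and let $1\le k\le N$. Then $(P)$ has a solution which is $L$-periodic in $y_1,\dots,y_k$ for some integer $L\ge1$ if and only if $(A_2)$ holds and $k<\frac{N-2m}2$.

The existence part needs only $\bar K>0$. If $\bar K=1$, then for every large integer $L$ there are at least $N+1$ such solutions, no two of which differ by a translation in $\Z^N$, with
\begin{equation}\label{lattice}
u=(1+o(1))\sum_{P\in Q_k}U_{LP,\lambda_L},\qquad\lambda_L=\Big(\frac{C_2}{aC_1^2\Gamma}\Big)^{\frac1N}L^{\frac{N-2m}N},
\end{equation}
where $o(1)\to0$ uniformly in $\R^N$ as $L\to\infty$.
\end{theorem}

In \cite{LWX,GPY}, $K$ is periodic only in $y_1,\dots,y_k$. Once \eqref{flat} is dropped, some condition in the other variables is unavoidable: if $\partial_NK>0$, the Pohozaev identity on a period strip rules out periodic solutions of the form \eqref{lattice}. Condition $(A_1)$ allows $K$ to be independent of some variables.

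For the scalar curvature we can go beyond positive mean.

\begin{theorem}\label{th3}
Let $m=1$ and $N\ge3$.

{\rm(i)} If $K$ satisfies $(A_1)$, $(A_2)$ and $\bar K=0$, then $(P)$ has a solution for which $|y|^{\frac{N-2}4}u(y)$ tends to a positive constant at infinity. This solution is complete.

{\rm(ii)} If $N\ge5$ and $K=\delta-\sum_{i=1}^N\sin^2(\pi y_i)$ with $\delta>0$ small, then $(P)$ has no solution.
\end{theorem}

Escobar and Schoen \cite{ES} proved that on a closed scalar-flat manifold of dimension $3$ or $4$, every smooth sign-changing function with negative mean is the scalar curvature of a conformal metric. On the torus $\T^N=\R^N/\Z^N$ this gives a periodic, hence complete, solution of $(P)$. With Theorems~\ref{th1} and \ref{th3} we obtain the following characterization.

\begin{corollary}\label{cor}
Let $K$ satisfy $(A_1)$ and be positive somewhere. Suppose that $N\in\{3,4\}$, or that $N\ge5$ and $\bar K\ge0$. Then $K$ is the scalar curvature of a complete conformal metric on $\R^N$ if and only if $K$ is not constant. For $N\ge5$ the condition $\bar K\ge0$ cannot be omitted.
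\end{corollary}

All our solutions have infinite energy, and we make no claim about solutions in $\mathcal D^{m,2}(\R^N)$.

The idea is to use bubbles that are much \emph{wider} than the period of $K$. At such scales $u\approx v+\chi v^p$, and the slowly varying part $v$ approximately solves
\begin{equation}\label{eff}
(-\Delta)^mv=\bar Kv^p+\kappa v^{2p-1}.
\end{equation}
Any oscillation of $K$ therefore acts as a positive supercritical term, which pushes a bubble to shrink. We balance it against the attraction of a lattice of equal bubbles, or of an infinite tower of wider ones. The force on the \emph{position} of the configuration is not seen by \eqref{eff}, and we never compute it. The position ranges over $\T^N$, and a variational argument finds a point where this force vanishes.

The main difficulty in Theorem~\ref{th1} is that errors must not accumulate along the tower. We avoid this by applying Pohozaev identities to $v$ across each neck. These identities require the solution only up to a factor $1+o(1)$, which also keeps the reduction short.

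Several tools come from earlier work. Second order correctors are classical in homogenization \cite{BLP}. Towers generated by a supercritical perturbation appear in \cite{DDM}, and infinite towers were used for constant curvature in \cite{ADGW,AWY}. Finding critical points on the product of a torus and a box goes back to \cite{CZ}. The linear theory behind Theorem~\ref{th3}(i) is close to that of \cite{DPM}. Theorem~\ref{th3}(ii) builds on the example of Li, Wu and Zhou \cite{LWZ} on the torus. We use their weighted H\"older estimate, and the new point is that non-periodic solutions are excluded as well.

Section~2 contains the proofs of Theorems~\ref{th1} and \ref{th2}, and Section~3 contains the proof of Theorem~\ref{th3}. Appendix~A collects estimates for sums of bubbles, and Appendix~B justifies \eqref{eff}. Appendix~C treats the linear operator used in Section~3. Appendix~D gives a critical point lemma.

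\section{Existence of solutions with infinitely many wide bubbles}

Throughout this section $K$ satisfies $(A_1)$ and $\bar K=1$. We write $f\simeq g$ if $f/g$ lies between two positive constants.

\subsection{The linear problem and the finite dimensional reduction}

Let $R$ be large. We treat two kinds of configurations $(x_j,\lambda_j)$ together. In both, $x_1=\xi\in\R^N$ is arbitrary.

\smallskip
(T) \emph{Towers.} Here $1\le j\le n$, $\lambda_1>R$, $\lambda_{j+1}>R\lambda_j$, and $x_j=\xi+\lambda_jz_j$ with $z_1=0$ and $|z_j|<\frac14$. We put $\xi_j=\xi$.

(L) \emph{Lattices.} Here $k<a$, $Q_k=\{P_1=0,P_2,\dots\}$, $x_j=\xi+LP_j$, and $\lambda_j=\lambda>R$, where $L>R\lambda$ is an integer. We put $\xi_j=x_j$.
\smallskip

Constants do not depend on the configuration. The symbol $o(1)$ denotes a quantity which tends to $0$ as $R\to\infty$, uniformly in the configuration, and in particular in $n$ and $j$. Set
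\[
U_j=U_{x_j,\lambda_j},\qquad W=\sum_jU_j,\qquad\ell(y)=\lambda_1+\min_j|y-\xi_j|,
\]
\[
\Omega_j(T)=\{\lambda_j/T<|y-\xi_j|<T\lambda_j\},\qquad\Omega(T)=\bigcup_j\Omega_j(T).
\]
Let $\mathbf X$ be the space of continuous functions with $\|\phi\|_*=\sup|\phi|/W<\infty$. In case (L) we also require $\phi$ to be $LQ_k$-periodic.

Write $\Lambda_x=(y-x)\cdot\nabla+a$, $Z_0=\Lambda_0U$, and $Z_i=\partial_iU$ for $1\le i\le N$. By \cite{BWW}, these functions span the kernel of $(-\Delta)^m-pU^{p-1}$ in $\mathcal D^{m,2}(\R^N)$. In particular they span the solutions of $\psi=G*(pU^{p-1}\psi)$ with $|\psi|\le CU$. Fix $Y_0,\dots,Y_N\in C_0^\infty(\{\frac12<|y|<2\})$ with $\int Y_iZ_{i'}=\delta_{ii'}$. For numbers $c=(c_{j,i})$, independent of $j$ in case (L), put $|c|=\max|c_{j,i}|$ and
\[
Y_{j,i}=\lambda_j^{-ap}Y_i\Big(\frac{y-x_j}{\lambda_j}\Big),\qquad g_j=\sum_{i=0}^Nc_{j,i}Y_{j,i},\qquad g=\sum_jg_j .
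\]
The function $g_j$ is supported in $\Omega_j(4)$, where $W\simeq\lambda_j^{-a}$ and $\ell\simeq\lambda_j$. Hence
\begin{equation}\label{gest}
|\nabla^ig|\le C|c|\,W^p\ell^{-i}\qquad\text{for each }i\ge0.
\end{equation}

\medskip
{\bf Part I: The projected problem.} We first solve
\begin{equation}\label{proj}
u=G*(Ku^p+g),\qquad\int_{\R^N}(u-U_j)Y_{j,i}=0\quad\text{for all }j,i.
\end{equation}

\begin{proposition}\label{red}
For large $R$, problem \eqref{proj} has a solution $(u,c)$ with $u\in\mathbf X$ and $\|u-W\|_*+|c|=o(1)$. It is of class $C^1$ in the $x_j$ and $\lambda_j$ (in $\xi$ and $\lambda$ in case {\rm(L)}). Translating the configuration by an element of $\Z^N$ translates $u$.
\end{proposition}

The linearization of \eqref{proj} at $(W,0)$ is
\[
\mathcal M(\phi,c)=\Big(\phi-G*(pKW^{p-1}\phi+g),\ \Big(\int\phi Y_{j,i}\Big)_{j,i}\Big).
\]

\begin{lemma}\label{lin}
For large $R$, $\mathcal M$ is invertible, and $\|\mathcal M^{-1}\|\le C$ for the norm $\|\phi\|_*+|c|$.
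\end{lemma}

\begin{proof}
By Lemma~\ref{A3}, $\mathcal M$ is a compact perturbation of the identity, so an a priori bound suffices. Suppose that along a sequence with $R\to\infty$ we have $\|\phi\|_*+|c|=1$ and $\mathcal M(\phi,c)\to0$.

Take any sequence of indices $j$, and put $\tilde\phi(y)=\lambda_j^a\phi(x_j+\lambda_jy)$. Up to an error $o(1)W$, $\phi$ is a potential whose gradient is $O(W/\ell)$ by Lemma~\ref{A2}. So, along a subsequence, $c_{j,i}\to c_i$, and $\tilde\phi\to\psi$ locally uniformly away from the point $\lim(\xi_j-x_j)/\lambda_j$. Moreover $|\psi|\le U$ and $\int\psi Y_i=0$. By Lemma~\ref{A1}, for each fixed $T>4$,
\[
\phi=G*\big(pKU_j^{p-1}\phi\one_{\Omega_j(T)}+g_j\big)+\big(O(T^{-\theta})+o(1)\big)U_j\qquad\text{in }\Omega_j(T).
\]
Since $K(x_j+\lambda_j\,\cdot)\rightharpoonup1$ weakly-$*$, letting $R\to\infty$ and then $T\to\infty$ gives
\[
\psi=G*\Big(pU^{p-1}\psi+\sum_ic_iY_i\Big).
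\]
Testing with $pU^{p-1}Z_i$ gives $c_i=0$. Then $\psi$ is a combination of the $Z_i$, so $\psi=0$.

The indices were arbitrary. Thus $|c|\to0$, and $\sup_{\Omega(T)}|\phi|/W\to0$ for every $T$. The equation and Lemma~\ref{A1}(c) now give $\|\phi\|_*\le o(1)+CT^{-\theta}$, a contradiction for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{red}]
Write \eqref{proj} as $\Phi(u,c)=0$, so that $\Phi'(W,0)=\mathcal M$. By Lemma~\ref{A1}, $\int(W-U_j)Y_{j,i}=o(1)$, and for fixed $T$
\[
W-G*(KW^p)=\sum_jG*\big((1-K)U_j^p\one_{\Omega_j(T)}\big)+\big(O(T^{-\theta})+o(1)\big)W .
\]
The $j$-th term of the sum is $o(1)U_j$ by Lemma~\ref{A3}. As $T$ is arbitrary, $\Phi(W,0)=o(1)$.

On the ball $\|u-W\|_*<\frac12$ we have $|u_1^{p-1}-u_2^{p-1}|\le CW^{p-1}\|u_1-u_2\|_*$. Since $G*W^p\le CW$, the derivative $\Phi'$ is uniformly Lipschitz there. By Lemma~\ref{lin} and the contraction principle, $\Phi$ has exactly one zero in a ball of fixed radius about $(W,0)$, and it lies at distance $o(1)$ from the center. For fixed $n$ or $L$, the space $\mathbf X$ does not change with the parameters. The remaining claims follow from uniqueness and the implicit function theorem.
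\end{proof}

{\bf Part II: The reduced function.} Let $D=\R^N$ in case (T), and $D=[0,L]^k\times\R^{N-k}$ in case (L). Then $W^{p+1}$ is integrable over $D$, by \eqref{sum} in case (L). With $f=Ku^p+g$, define
\[
F=\int_D\Big(\frac12uf-\frac1{p+1}Ku^{p+1}\Big).
\]
This is a $C^1$ function of the configuration, invariant under translations in $\Z^N$.

\begin{lemma}\label{dF}
For every $j$ in case {\rm(T)}, and for $j=1$ in case {\rm(L)},
\begin{equation}\label{deriv}
\nabla_{x_j}F=-\int_{\R^N}g_j\nabla u,\qquad\lambda_j\partial_{\lambda_j}F=-\int_{\R^N}g_j\Lambda_{x_j}u .
\end{equation}
If both vanish and $R$ is large, then $g_j=0$.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivative in the parameters. The symmetry of $G$ gives $\int_Du\,\partial f=\int_Df\,\partial u$, so $\partial F=\int_Dg\,\partial u$. The number $\int uY_{j,i}=\int UY_i$ is constant, so $\int Y_{j,i}\,\partial u=-\int u\,\partial Y_{j,i}$. Since $Y_{j,i}$ depends only on $(x_j,\lambda_j)$, an integration by parts gives \eqref{deriv}. Moving the derivatives onto $Y_{j,i}$ also shows that the matrix with rows $\int Y_{j,i}(\Lambda_{x_j}u,\lambda_j\nabla u)$ is $I+o(1)$. This gives the last claim.
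\end{proof}

\subsection{Pohozaev identities for the averaged solution}

Fix an even Schwartz function $\rho$ whose Fourier transform equals $1$ near $0$ and is supported in the unit ball. The following precise form of \eqref{eff} is proved in Appendix~B.

\begin{proposition}\label{hom}
Let $v=\rho*u$ and $h=\rho*f$, so that $v=G*h$. Then
\begin{equation}\label{homeq}
|u-v|\le CW\ell^{-2m},\qquad|\nabla v|\le CW\ell^{-1},\qquad h=v^p+g+\kappa v^{2p-1}+O(W^p\ell^{-2m-1}).
\end{equation}
In particular $v=(1+o(1))W$ and $h=(1+o(1))W^p$.
\end{proposition}

Let $X$ be $\Lambda_\xi$ or $\partial_i$. By homogeneity, $(X_y+X_z)G(y-z)=0$. Hence
\begin{equation}\label{skew}
\int_{\R^N}\varphi\,X(G*\varphi)=0
\end{equation}
whenever the double integral converges absolutely. For a ball $B=B_r(\xi)$, take $\varphi=h\one_B$. This gives the Pohozaev identities
\begin{equation}\label{poh}
\int_Bh\,Xv=\int_Bh\,XH,\qquad H=G*(h\one_{B^c}).
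\end{equation}
We use $r=\sqrt{\lambda_j\lambda_{j+1}}$ in case (T), and $r=L/2$ in case (L). In both cases $r/\lambda_1\to\infty$, $\ell=\lambda_1+|y-\xi|$ in $B$, and $g=0$ near $\partial B$.

Insert \eqref{homeq} in the left side of \eqref{poh} with $X=\Lambda_\xi$. The term $v^p\Lambda_\xi v$ is the divergence of $(y-\xi)v^{p+1}/(p+1)$. Since $a-\frac N{2p}=\frac mp$ and $v^{2p}\le C\ell^{-N-2m}$, dominated convergence gives
\[
\kappa\int_Bv^{2p-1}\Lambda_\xi v=\frac{m\kappa}p\int_Bv^{2p}+O(r^{-2m})=(C_2+o(1))\lambda_1^{-2m}.
\]
The remainder in \eqref{homeq} contributes at most $C\int_B\ell^{-N-2m-1}\le C\lambda_1^{-2m-1}$. Integration by parts also gives
\begin{equation}\label{uv}
\int g_i\Lambda_\xi(u-v)=o(\lambda_i^{-2m}),\qquad\int g_i\nabla(u-v)=o(\lambda_i^{-2m-1}),
\end{equation}
and these errors are summable along a tower. We conclude that
\begin{equation}\label{dil}
\int_Bg\,\Lambda_\xi u=\int_Bh\,\Lambda_\xi H-(C_2+o(1))\lambda_1^{-2m}+O\big(r^N\max_{\partial B}W^{p+1}\big).
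\end{equation}

\begin{lemma}\label{expT}
In case {\rm(T)}, let $\eps_j=(\lambda_j/\lambda_{j+1})^a$. For $1\le j<n$,
\begin{align}
\sum_{i\le j}\int g_i\Lambda_\xi u&=aC_1U(z_{j+1})\eps_j-C_2\lambda_1^{-2m}+o(\eps_j+\lambda_1^{-2m}),\label{T1}\\
\lambda_{j+1}\sum_{i>j}\int g_i\nabla u&=-C_1(\nabla U)(-z_{j+1})\,\eps_j+o(\eps_j+\lambda_1^{-2m}).\label{T2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{geo}, $W^p\le C\sum_{i\le j}U_i^p$ in $B$. Since $\int U_i^p=C_1\lambda_i^a$, dominated convergence at scale $\lambda_j$ gives $\int_Bh=(C_1+o(1))\lambda_j^a$.

Outside $B$ we have $W\le C(\lambda_{j+1}+|y-\xi|)^{-a}$. So $\lambda_{j+1}^{ap}(h\one_{B^c})(\xi+\lambda_{j+1}y)$ is bounded by $C(1+|y|)^{-ap}$, and it equals $U^p(y-z_{j+1})+o(1)$ on compact subsets of $\R^N\setminus\{0\}$. At this scale $B$ shrinks to the origin. Since $2a+ap>N$ and $\nabla G$ is locally integrable, we obtain, uniformly in $B$,
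\[
\lambda_{j+1}^aH=U(z_{j+1})+o(1),\qquad\lambda_{j+1}^{a+1}\nabla H=(\nabla U)(-z_{j+1})+o(1).
\]
The last term of \eqref{dil} is $O((\lambda_j/\lambda_{j+1})^{a+m})=o(\eps_j)$. As $h>0$, \eqref{T1} follows.

For \eqref{T2}, use \eqref{skew} with $\varphi=h$, and then \eqref{poh}:
\[
\lambda_{j+1}\int_{B^c}h\nabla v=-\lambda_{j+1}\int_Bh\nabla H=-C_1(\nabla U)(-z_{j+1})\eps_j+o(\eps_j).
\]
Insert \eqref{homeq} on the left. The divergence theorem gives
\[
\lambda_{j+1}\Big|\int_{B^c}v^p\nabla v\Big|\le C\Big(\frac r{\lambda_{j+1}}\Big)^{N-1}=C\Big(\frac{\lambda_j}{\lambda_{j+1}}\Big)^{a+m-\frac12}=o(\eps_j).
\]
Since $|h-v^p-g|\le CW^p\ell^{-2m}$,
\[
\lambda_{j+1}\int_{B^c}|h-v^p-g||\nabla v|\le\frac{C\lambda_{j+1}}{r^{2m}}\int_{\R^N}\frac{dy}{|y|(\lambda_{j+1}+|y|)^N}\le\frac C{r^{2m}}=o(\lambda_1^{-2m}).
\]
Together with \eqref{uv}, this proves \eqref{T2}.
\end{proof}

\begin{lemma}\label{expL}
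In case {\rm(L)},
\begin{equation}\label{L1}
\lambda\partial_\lambda F=(C_2+o(1))\lambda^{-2m}-(aC_1^2\Gamma+o(1))(\lambda/L)^{2a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_j$ be as in Lemma~\ref{A1}. In $B$ we have
\[
\sum_jG*(\omega_j\one_{B^c})\le C\lambda^{a+\theta}L^{-2a-\theta}+C\sum_{j\ne1}U_j\le C\lambda^aL^{-2a}.
\]
So $H\le C\lambda^aL^{-2a}$ in $B$, and the complement of $\Omega(T)$ contributes at most $CT^{-\theta}\lambda^aL^{-2a}$ to $H(\xi)$. For $j\ne1$, the annulus $\Omega_j(T)$ contributes $(1+o(1))G(LP_j)\int_{\Omega_j(T)}U_j^p$. Hence
\[
H(\xi)=(C_1\Gamma+o(1))\lambda^aL^{-2a}.
\]
For $y\in B$, the points $z$ with $|z-y|\ge L/4$ contribute at most $CH(y)/L$ to $\nabla H(y)$. At the other points of $B^c$ we have $h\le C\lambda^{ap}L^{-N-2m}$. Thus $|\nabla H|\le C\lambda^aL^{-2a-1}$ in $B$.

Also $h\le CU_1^p$ in $B$, so $\int_Bh=(C_1+o(1))\lambda^a$ and $\int_Bh|y-\xi|\le C\lambda^{a+1}$. Therefore
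\[
\int_Bh\Lambda_\xi H=(aC_1^2\Gamma+o(1))(\lambda/L)^{2a}.
\]
The last term of \eqref{dil} is $O((\lambda/L)^N)$, and \eqref{deriv} finishes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $K\equiv1$, every solution is some $U_{x,\lambda}$ by \cite{CGS,WX}, and is not complete. Assume now $(A_2)$, so that $C_2>0$.

{\bf Step 1.} We construct finite towers in which only the last multiplier survives. Fix a small $\delta>0$. For large $\lambda$, define $R_\lambda$ and $\eps$ by
\[
aC_1U(0)R_\lambda^{-a}=C_2\lambda^{-2m}=\eps.
\]
For $n\ge2$, consider the towers with $\xi\in\T^N$, $|z_j|\le\delta$ for $2\le j\le n$, and
\[
\lambda_1=\lambda e^{s_0},\qquad\lambda_{j+1}=R_\lambda e^{s_j}\lambda_j,\qquad s\in\Sigma=\Big\{(s_0,\dots,s_{n-1})\in[-\delta,\delta]^n:\sum_js_j=0\Big\}.
\]
They are of type (T), with $R\to\infty$ as $\lambda\to\infty$, and $\eps_j\simeq\eps$. We regard $F$ as a function of $(\xi,z,s)$ and check the hypotheses of Lemma~\ref{top} for large $\lambda$, independent of $n$.

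By \eqref{deriv}, $\nabla_{z_j}F=-\lambda_j\int g_j\nabla u$. By \eqref{T2}, $\lambda_j\sum_{i>j}\int g_i\nabla u=O(\eps\lambda_j/\lambda_{j+1})=o(\eps)$ if $j<n$. So \eqref{T2} with index $j-1$ gives
\[
\nabla_{z_j}F=C_1(\nabla U)(-z_j)\eps_{j-1}+o(\eps).
\]
As $U$ is radially decreasing, $z_j\cdot\nabla_{z_j}F>0$ when $|z_j|=\delta$.

The vector $\partial_{s_0}-\partial_{s_j}$ dilates the first $j$ bubbles about $\xi$ and fixes the others. Hence $(\partial_{s_0}-\partial_{s_j})F=-\sum_{i\le j}\int g_i\Lambda_\xi u$. By \eqref{T1}, for all $0\le i,j<n$,
\[
(\partial_{s_i}-\partial_{s_j})F=\eps(\tau_i-\tau_j+o(1)),\qquad\tau_0=e^{-2ms_0},\quad\tau_j=\frac{e^{-as_j}}{(1+|z_{j+1}|^2)^a}\quad(j\ge1).
\]
If some $s_j=\delta$, choose $i$ with $s_i<0$. If some $s_i=-\delta$, choose $j$ with $s_j>0$. In either case $\log(\tau_i/\tau_j)\ge\min(a,2m)\delta-a\delta^2>0$, so $(\partial_{s_i}-\partial_{s_j})F>0$.

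Lemma~\ref{top} gives a critical point. The equations in $\xi$ and $z$ say that $\int g_j\nabla u=0$ for all $j$. The equations in $s$ say that $\int g_j\Lambda_\xi u=0$ for $j<n$. By Lemma~\ref{dF}, $g_j=0$ for $j<n$. We have found $u_n$ with
\[
u_n=G*(Ku_n^p+g_n).
\]

{\bf Step 2.} Fix $\lambda$ and let $n\to\infty$, taking $\xi\in[0,1]^N$. Along a subsequence $\xi$ and each $z_j$ and $s_j$ converge. We have $u_n\le C\ell^{-a}$, and $|\nabla u_n|\le C$ by Lemma~\ref{A2}. Also $|G*g_n|\le C\lambda_n^{-a}\to0$. So a subsequence converges locally uniformly to a function $u$, and $u=G*(Ku^p)$ by dominated convergence. The estimate $u=(1+o(1))\sum_jU_j$ passes to the limit. Thus $u$ is a positive, hence smooth, solution of $(P)$.

Since $|x_j|\le\sqrt N+\delta\lambda_j$, letting $\delta\to0$ slowly as $\lambda\to\infty$ gives \eqref{tower}. For fixed $\lambda$ the ratios $\lambda_{j+1}/\lambda_j$ are bounded, so \eqref{geo} shows that $(1+|y|)^au$ lies between two positive constants. The metric $u^{2/a}|dy|^2$ is then comparable to $(1+|y|)^{-2}|dy|^2$, which is complete.
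\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Assume $(A_2)$ and $k<a$. As $L\to\infty$, both $\lambda_L$ and $L/\lambda_L$ tend to infinity. By \eqref{L1}, the gradient of $F(\xi,\lambda)$ points inward on the boundary of $\T^N\times[\lambda_L/2,2\lambda_L]$. This set has Lusternik--Schnirelmann category $N+1$, so it contains at least $N+1$ critical points. At each of them $g=0$ by Lemma~\ref{dF}, and $\lambda=(1+o(1))\lambda_L$ by \eqref{L1}. Taking $\xi\in[0,1]^N$ gives \eqref{lattice}.

Suppose that, after a translation in $\Z^N$, two critical points $(\xi,\lambda)$ and $(\xi',\lambda')$ give the same $u$. The two functions $W$ then agree up to a factor $1+o(1)$, so $|\xi'-\xi|=o(\lambda)$ modulo $LQ_k$. Consider the map $(x,\mu)\mapsto\big(\mu^{-ap}\int u\,Y_i(\frac{y-x}\mu)\big)_i$. In the variables $(\log\mu,x/\lambda)$, its derivative is $I+o(1)$ on the segment joining the two points. By \eqref{proj} it takes the same value at both, so they coincide.

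Conversely, if $K$ is constant, the solutions are bubbles and are not periodic. Let $K>0$ and $k\ge a$, and let $u$ be $LQ_k$-periodic. If $k=N$, integrating $(P)$ over $D$ gives a contradiction. Otherwise we use the test function method of \cite{MP}. Write $y=(y',y'')\in\R^k\times\R^{N-k}$. Let $\varphi=\eta(y''/r)^M$, where $M$ is large and $\eta$ is a cut-off function equal to $1$ on the unit ball. Then $|\Delta^m\varphi|\le Cr^{-2m}\varphi^{1/p}$, and H\"older's inequality gives
\[
\int_Du^p\varphi\le Cr^{(a-k)\frac{p-1}p}\Big(\int_{D\cap\{|y''|\ge r\}}u^p\varphi\Big)^{1/p}.
\]
Letting $r\to\infty$, we find first that $\int_Du^p<\infty$ and then that $\int_Du^p=0$, which is impossible.
\end{proof}

\section{Scalar curvatures with zero or negative mean}

In this section $m=1$. Put $b=\frac{N-2}4$ and $q=2p-1$, so that $b(p-1)=1$, $b(q-1)=2$ and $N=4b+2$. Let $\langle y\rangle=(1+|y|^2)^{1/2}$. The space $C^i_\gamma$ consists of the $C^i$ functions with $|\nabla^j\phi|\le C\langle y\rangle^{-\gamma-j}$ for $j\le i$. In $C^{i,\alpha}_\gamma$ we also require the H\"older seminorm of $\nabla^i\phi$ on $B_{\langle y\rangle/2}(y)$ to be $O(\langle y\rangle^{-\gamma-i-\alpha})$. Convolution with $G$ maps $C^0_{\gamma+2}$ to $C^{1,\alpha}_\gamma$ for $0<\gamma<N-2$ and $0<\alpha<1$.

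\subsection{Reduction in the case of zero mean}

Assume $(A_1)$, $(A_2)$ and $\bar K=0$. After multiplying $K$ by a positive constant, $\kappa=1$. Equation \eqref{eff} becomes $-\Delta w=w^q$. Let $w\simeq\langle y\rangle^{-b}$ be its radial solution with $w(0)=1$. Take $\gamma\in(b,b+1)$ and the functions $\psi,\zeta_1,\dots,\zeta_N$ from Lemma~\ref{LE}, and set
\[
\alpha=\gamma-b,\qquad\mathbf Y=C^1_\gamma\cap C^{1,\alpha}_b .
\]
From now on $o(1)$ refers to $\lambda\to\infty$ and is uniform in $\xi$.

If $\beta$ is continuous and periodic with $\bar\beta=0$, then averaging over shifts in a period cell gives, for $\Theta\in L^1(\R^N)$,
\begin{equation}\label{osc}
\Big|\int\beta(\xi+\lambda z)\Theta(z)\,dz\Big|\le\|\beta\|_\infty\sup_{|e|\le\sqrt N/\lambda}\|\Theta(\cdot+e)-\Theta\|_{L^1}.
\end{equation}

\begin{lemma}\label{osclem}
For such $\beta$, $\|G*(\beta(\xi+\lambda\,\cdot)\varphi)\|_{\mathbf Y}\le o(1)\|\beta\|_\infty\|\varphi\|_{C^{0,\alpha}_{b+2}}$.
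\end{lemma}

\begin{proof}
Let both norms on the right be $1$. Apply \eqref{osc} to $\Theta(z)=\nabla^iG(y-z)\varphi(z)$ with $i=0,1$. The right side is at most
\[
C\lambda^{-\alpha}\int\Big(\frac{\langle z\rangle^{-b-2}}{|y-z|^{N-2+i+\alpha}}+\frac{\langle z\rangle^{-b-2-\alpha}}{|y-z|^{N-2+i}}\Big)dz\le C\lambda^{-\alpha}\langle y\rangle^{-\gamma-i}.
\]
This is the bound in $C^1_\gamma$. The potential is also bounded in $C^{1,\alpha'}_b$ for $\alpha<\alpha'<1$, and interpolation gives the bound in $C_b^{1,\alpha}$.
\end{proof}

Write $u(\xi+\lambda y)=\lambda^{-b}\tilde u(y)$. Until the end of the proof of Theorem~\ref{th3}(i), $K$, $\chi$ and $\nabla\chi$ are evaluated at $\xi+\lambda y$. Problem $(P)$ becomes $-\Delta\tilde u=\lambda K\tilde u^p$. Substitute
\[
\tilde u=v+\lambda^{-1}\chi v^p,\qquad J=1+p\lambda^{-1}\chi v^{p-1}.
\]
A direct computation gives $-\Delta\tilde u-\lambda K\tilde u^p=J(-\Delta v-\mathcal H(v))$, where
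\[
J\mathcal H(v)=\lambda K(\tilde u^p-v^p)+2pv^{p-1}\nabla\chi\cdot\nabla v+p(p-1)\lambda^{-1}\chi v^{p-2}|\nabla v|^2 .
\]
For $v$ near $w$ in $C_b^{1,\alpha}$, expansion in $\lambda^{-1}\chi v^{p-1}$ yields
\[
\mathcal H(v)-v^q=(pK\chi-1)v^q+2pv^{p-1}\nabla\chi\cdot\nabla v+O(\lambda^{-1}\langle y\rangle^{-b-3}).
\]
The derivatives of the remainder in $\xi$ and in $v\in C^{1,\alpha}_b$ obey the same bound. The functions $pK\chi-1$ and $\nabla\chi$ are smooth and have mean zero. By Lemma~\ref{osclem}, $\mathcal E(\xi,v)=G*(\mathcal H(v)-v^q)$ is a $C^1$ map into $\mathbf Y$ whose $C^1$ norm is $o(1)$.

\begin{proposition}\label{red0}
For large $\lambda$ there is a $C^1$ map $\xi\mapsto(\phi,t,c)$ from $\T^N$ to $\mathbf Y\times\R\times\R^N$, with $C^1$ norm $o(1)$, such that $v=w+t\psi+\phi$ satisfies
\begin{equation}\label{proj0}
-\Delta v=\mathcal H(v)+c\cdot\zeta,\qquad\int(v-w)\zeta_i=0\quad(1\le i\le N).
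\end{equation}
\end{proposition}

\begin{proof}
The linear map $(\phi,t,c)\mapsto(t\psi+\phi)-G*(qw^{q-1}(t\psi+\phi)+c\cdot\zeta)$ takes values in $\mathbf Y$, since $\mathcal L\psi$ has compact support. It has a bounded right inverse $S$. Indeed, given $\varphi\in\mathbf Y$, write $\phi=\varphi+\phi'$ and solve for $(\phi',t,c)$ by Lemma~\ref{LE}, with right side $qw^{q-1}\varphi$. By adding multiples of the kernel elements $\partial_iw\in\mathbf Y$, we arrange that $\int(t\psi+\phi)\zeta_i=0$.

With $(\phi,t,c)=S\varphi$, it suffices to solve
\[
\varphi=G*\big(v^q-w^q-qw^{q-1}(v-w)\big)+\mathcal E(\xi,v).
\]
We have $\psi\in C^2_{2b}$ and $b<\gamma\le3b$. So the bracket is a $C^1$ function of $\varphi$ with values in $C^0_{\gamma+2}$, and its derivative is $O(\|\varphi\|_{\mathbf Y})$. The contraction principle gives a unique small solution, with the stated dependence on $\xi$.
\end{proof}

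\subsection{Proof of Theorem~\ref{th3}}

\begin{proof}[Proof of {\rm(i)}]
The function $\tilde u$ is positive and $\tilde u/w\to1$ at infinity. So $u$ has the stated behavior, and it is complete because $b<a$. It remains to find $\xi$ with $c\cdot\zeta=0$. If $N\ge5$, then $\zeta=0$ and there is nothing to prove. Let $N\in\{3,4\}$, so that $b\le\frac12$, $\gamma=\frac{5b}2$ and $\alpha=\frac{3b}2$.

The operator $D_i=\lambda\partial_{\xi_i}-\partial_{y_i}$ annihilates $K$ and $\chi$, so $D_i\tilde u=JD_iv$. Set
\[
M_i(\xi)=\int(-\Delta\tilde u-\lambda K\tilde u^p)D_i\tilde u=\int J^2(c\cdot\zeta)D_iv .
\]
We have $\int\zeta\,\partial_{\xi_i}v=0$, $J^2-1=O(\lambda^{-1})$ and $\partial_{\xi_i}v=o(1)$. Hence $M=-c+o(|c|)$. Fix a large $\lambda$. We show that $M$ is a uniform limit of gradients of $C^1$ functions on $\T^N$. Each gradient has a zero, so $M$ has a zero, and there $c=0$.

Let $\eta(y)=\eta_0(|y|/r)$ be a cut-off function equal to $1$ on $B_r(0)$ and supported in $B_{2r}(0)$. Let $e=\frac12|\nabla\tilde u|^2-\frac\lambda{p+1}K\tilde u^{p+1}$. For large $r$, integration by parts gives
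\begin{equation}\label{flux}
\lambda\partial_{\xi_i}\int\eta e=M_i-\int\big(\nabla\eta\cdot\nabla\tilde u\,D_i\tilde u+e\,\partial_i\eta\big).
\end{equation}
Both $v-w$ and $\partial_{\xi_i}v$ are bounded in $C^1_{2b}$. On the support of $\nabla\eta$, therefore,
\begin{align*}
\nabla\tilde u\,D_i\tilde u&=(\nabla v+v^p\nabla\chi)(\lambda\partial_{\xi_i}v-\partial_iv)+O(r^{-3b-2}),\\
e&=\tfrac12|\nabla v+v^p\nabla\chi|^2-K\chi v^{2p}-\tfrac\lambda{p+1}Kv^{p+1}+O(r^{-2b-3}).
\end{align*}
Since $\int|\nabla\eta|\le Cr^{4b+1}$, the two remainders disappear from \eqref{flux} as $r\to\infty$.

Consider first the terms without $\partial_{\xi_i}v$. Rewrite $\int\lambda Kv^{p+1}\partial_i\eta$ as $\int\nabla\chi\cdot\nabla(v^{p+1}\partial_i\eta)$. Each term then has the form $\int\beta(\xi+\lambda y)\Theta$, where $\beta$ is periodic and $\Theta$ is supported in $\{r\le|y|\le2r\}$ and bounded in $C^{0,\alpha}_{2b+3}$. Note that $2b+3\ge N$. By \eqref{osc}, we may replace $\beta$ by its mean with error $O(r^{-\alpha})$. This removes the terms linear in $\nabla\chi$. We may then replace $v$ by $w$ with error $O(r^{-b})$. What remains is a combination of
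\[
\int\nabla\eta\cdot\nabla w\,\partial_iw,\qquad\int|\nabla w|^2\partial_i\eta,\qquad\int w^{2p}\partial_i\eta,
\]
and these vanish because the integrands are odd.

Two terms contain $\partial_{\xi_i}v$. By \eqref{osc}, $\int\nabla\eta\cdot\nabla\chi\,v^p\partial_{\xi_i}v=O(r^{b-\alpha})$. From $v=w+t\psi+\phi$ we get
\[
\int\nabla\eta\cdot\nabla v\,\partial_{\xi_i}v=\partial_{\xi_i}\int\nabla\eta\cdot\Big(v\nabla w+\frac{t^2}2\psi\nabla\psi\Big)+O(r^{2b-\gamma}).
\]
Both errors are $O(r^{-b/2})$. So \eqref{flux} expresses $M$ as the gradient of a periodic function, plus an error which tends to $0$ uniformly as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use the Keller--Osserman estimate \cite{Ke,Os}: if $u\ge0$ and $\Delta u\ge cu^p$ in $B_r(y)$ with $c>0$, then $u(y)\le Cr^{-2/(p-1)}$. Suppose that $u$ solves $(P)$. Constants below do not depend on $u$ or on the small number $\delta$.

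Outside the balls $B_{1/32}(P)$, $P\in\Z^N$, we have $K\le-c<0$. Hence $u\le C$ outside the balls $B_{1/16}(P)$. Let $s_P=u(P+(\frac14,0,\dots,0))$. The Harnack inequality and gradient estimates give
\begin{equation}\label{har}
u\simeq s_P,\quad|\nabla u|\le Cs_P\qquad\text{in }(P+[-10,10]^N)\setminus\bigcup_{P'\in\Z^N}B_{1/8}(P').
\end{equation}

Take $P=0$, $s=s_0$ and $B=B_{1/4}(0)$. Let $\eta\in C_0^\infty(B_{1/2}(0))$ equal $1$ on $B$. Outside $B$, $\Delta(\eta u)=O(s)$. So in $B$ we have $u=G*(Ku^p\one_B)+H$ with $|H|+|\nabla H|\le Cs$. By \eqref{skew}, $\int_BKu^p\Lambda_0u=\int_BKu^p\Lambda_0H$. Integrate by parts on the left, and use $-y\cdot\nabla K\ge4\pi|y|^2$ in $B$. This gives
\[
I:=\int_B|y|^2u^{p+1}\le Cs\int_Bu^p+Cs^{p+1}.
\]
Since $2p<N$ for $N\ge5$, H\"older's inequality gives, as in \cite{LWZ},
\[
\int_Bu^p\le I^{\frac p{p+1}}\Big(\int_B|y|^{-2p}\Big)^{\frac1{p+1}}\le CI^{\frac p{p+1}}.
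\]
Thus $I\le Cs^{p+1}$ and $\int_Bu^p\le Cs^p$. The same holds at every lattice point.

Let $\varphi\in C_0^\infty((-2,2)^N)$ be nonnegative and equal to $1$ on $[-1,1]^N$. On $P+[-\frac12,\frac12]^N$, the last estimate and \eqref{har} give
\[
\varphi*u\le Cs_P,\qquad\Delta(\varphi*u)=-\varphi*(Ku^p)\ge(c-C\delta)s_P^p .
\]
For small $\delta$, therefore, $\Delta(\varphi*u)\ge c'(\varphi*u)^p$ in all of $\R^N$, with $c'>0$. The Keller--Osserman estimate forces $\varphi*u=0$, a contradiction.
\end{proof}

\appendix

\section{Basic estimates for sums of bubbles}

We use the notation of Section~2. Let $\theta=1$ in case (T), and $\theta=\min\{1,m(1-k/a)\}$ in case (L). Put
\[
\omega(y)=|y|^{-\theta}(1+|y|)^{-N},\qquad\omega_j(y)=\lambda_j^{-ap}\omega\Big(\frac{y-\xi_j}{\lambda_j}\Big).
\]
Since $0<\theta<2m$, we have $G*\omega\le CU$, and so $G*\omega_j\le CU_j$.

\begin{lemma}\label{A1}
{\rm(a)} $W\le C\ell^{-a}$, and hence $W^p\le CW\ell^{-2m}$.

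{\rm(b)} For fixed $T$ and large $R$, the $\Omega_j(T)$ are disjoint and $W=(1+o(1))U_j$ in $\Omega_j(T)$.

{\rm(c)} For all $T\ge1$, $U_j^p\le CT^{-\theta}\omega_j$ outside $\Omega_j(T)$, and $W^p\le CT^{-\theta}\sum_j\omega_j$ outside $\Omega(T)$. Hence $G*(W^p\one_{\Omega(T)^c})\le CT^{-\theta}W$. For $T=1$ this reads $G*W^p\le CW$.
\end{lemma}

\begin{proof}
The bound on $U_j^p$ follows from $U^p\simeq(1+|y|)^{-N-2m}$ and $\theta\le m$. In case (T),
\begin{equation}\label{geo}
U_j\simeq\ell^{-a}\min\{\ell/\lambda_j,\lambda_j/\ell\}^a.
\end{equation}
These terms decrease geometrically on both sides of the largest one. This gives (a), (b) and $W^p\le C\sum_jU_j^p$, and (c) follows.

In case (L), if $x_i$ is the center nearest to $y$, then $\lambda+|y-x_j|\simeq\ell+|x_i-x_j|$. This gives (b), and also
\begin{equation}\label{sum}
\sum_j(\lambda+|y-x_j|)^{-s}\simeq\ell^{-s}(1+\ell/L)^k\qquad(s>k).
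\end{equation}
So $W\simeq\lambda^a\ell^{-2a}(1+\ell/L)^k$. Since $1+\ell/L\le2\ell/\lambda$ and $k<a$, we get (a). Since $k(p-1)\le2m-2\theta$, we also get
\[
W^p\le C\lambda^{a+2\theta}\ell^{-N-2\theta}(1+\ell/L)^k\le C(\lambda/\ell)^\theta\sum_j\omega_j .
\]
This proves (c) where $\ell\ge T\lambda$. Where $|y-x_j|\le\lambda/T$, use $W\le CU_j$.
\end{proof}

\begin{lemma}\label{A2}
The ratios $W(z)/W(y)$ and $\ell(z)/\ell(y)$ are at most $C(1+|y-z|)^N$. Moreover,
\[
|\cdot|^{-2a-1}*W^p\le CW\ell^{-1},\qquad(1+|\cdot|)^{-N-1}*(W^p\ell^{-1})\le CW\ell^{-2m-1}.
\]
\end{lemma}

\begin{proof}
The functions $\ell$ and $\lambda_j+|y-x_j|$ are $1$-Lipschitz and at least $1$, which gives the first claim. Split each convolution at $|y-z|=\ell(y)/2$. In the inner part $W(z)\simeq W(y)$ and $\ell(z)\simeq\ell(y)$, so the contributions are at most $CW^p\ell^{2m-1}$ and $CW^p\ell^{-1}$. In the outer part the kernels are at most $C\ell(y)^{-1}G$ and $C\ell(y)^{-2m-1}G$. Now apply Lemma~\ref{A1}(a) and (c).
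\end{proof}

\begin{lemma}\label{A3}
For fixed $T$, $G*((1-K)U_j^p\one_{\Omega_j(T)})=o(1)U_j$. For a fixed configuration, the operator $\phi\mapsto G*(KW^{p-1}\phi)$ is compact on $\mathbf X$.
\end{lemma}

\begin{proof}
The map $y\mapsto G(y-\cdot)/U(y)$ is continuous into $L^1(B_T(0))$ and has a limit at infinity, so its range is precompact. As $\lambda\to\infty$, $K(x+\lambda\,\cdot)\rightharpoonup1$ weakly-$*$, uniformly in $x$ and on compact subsets of $L^1$. The first claim follows by scaling.

The same precompactness shows that $\varphi\mapsto(G*\varphi)/U$ is compact from $L^\infty(B_T(0))$ to $L^\infty(\R^N)$ for every $T$. Hence $\phi\mapsto G*(KW^{p-1}\phi\one_{\Omega(T)})$ is compact on $\mathbf X$; in case (L) we sum over the translates of the bounded set $\Omega(T)\cap D$. By Lemma~\ref{A1}(c), these operators converge in norm as $T\to\infty$.
\end{proof}

\section{Expansion of the averaged equation}

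\begin{proof}[Proof of Proposition~\ref{hom}]
If $\beta$ is bounded and periodic and $Q$ is a polynomial, then
\begin{equation}\label{poly}
\rho*(\beta Q)=\bar\beta Q.
\end{equation}
Indeed, the Fourier transform of $(\beta-\bar\beta)Q$ is supported in $2\pi\Z^N\setminus\{0\}$, and $\rho*Q=Q$.

We have $|\nabla^i(\rho*G)|\le C(1+|y|)^{-2a-i}$ for each $i$. Let $E=G-\rho*G$. By Taylor's formula and $\rho*Q=Q$, the function $E$ is integrable and decays faster than any power. Its Fourier transform is $(1-\hat\rho)|\cdot|^{-2m}$. Hence $\int E=0$ and $E*K=\chi$. By the first claim of Lemma~\ref{A2}, convolution with $\rho$ or $E$ preserves bounds of the form $CW^s\ell^{-t}$, even if the kernel is multiplied by a polynomial. We use this freely for Taylor remainders.

{\bf Step 1.} Since $|f|\le CW^p$, we have $u-v=E*f=O(W^p)=O(W\ell^{-2m})$. In particular $v\simeq W$. From $v=(\rho*G)*f$ and Lemma~\ref{A2},
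\begin{equation}\label{B1}
|\nabla^iv|\le CW\ell^{-1}\qquad\text{for each }i\ge1.
\end{equation}
Now $f=Kv^p+g+O(W^p\ell^{-2m})$, and the gradients of $v^p$ and $g$ are $O(W^p\ell^{-1})$. Freezing these two functions in the convolutions $E*f$ and $\rho*f$ gives
\begin{equation}\label{B2}
u-v=\chi v^p+O(W^p\ell^{-1}),\qquad h=v^p+g+O(W^p\ell^{-1}).
\end{equation}

{\bf Step 2.} We improve \eqref{B1} for large $i$. Choose a Schwartz function $\tilde\rho$ with $\tilde\rho*\rho=\rho$, and let $\tilde G=\tilde\rho*G$. Then $v=\tilde G*h$. For $i\ge2m+2$, both $\nabla^{i-1}\tilde G$ and $\nabla^i\tilde G$ are $O((1+|y|)^{-N-1})$. So \eqref{B2} and Lemma~\ref{A2} give
\begin{equation}\label{B3}
\nabla^iv=\nabla^{i-1}\tilde G*\nabla(v^p+g)+\nabla^i\tilde G*(h-v^p-g)=O(W\ell^{-2m-1}).
\end{equation}
Let $M=(2m+1)^2$. Each term of $\nabla^M(v^p)$ is a multiple of $v^p\prod_\nu(\nabla^{i_\nu}v/v)$, with $i_\nu\ge1$ and $\sum i_\nu=M$. Either some $i_\nu\ge2m+2$, or there are at least $2m+1$ factors. By \eqref{B1} and \eqref{B3}, $|\nabla^M(v^p)|\le CW^p\ell^{-2m-1}$. Taylor's formula, \eqref{poly} and \eqref{gest} then yield
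\begin{equation}\label{B4}
\rho*(Kv^p+g)=v^p+g+O(W^p\ell^{-2m-1}).
\end{equation}

{\bf Step 3.} By \eqref{B2},
\[
Ku^p=Kv^p+pK\chi v^{2p-1}+O(W^{2p-1}\ell^{-1}).
\]
By \eqref{poly} and \eqref{B1}, $\rho*(pK\chi v^{2p-1})=\kappa v^{2p-1}+O(W^{2p-1}\ell^{-1})$. Since $W^{2p-1}\le CW^p\ell^{-2m}$, adding \eqref{B4} gives \eqref{homeq}.
\end{proof}

\section{The linearized supercritical operator}

We use the notation of Section~3. The following facts about the radial solution $w$ are classical \cite{GNW,Wa}. It is positive and strictly decreasing. With $r=|y|$, we have $r^2w^{q-1}\to3b^2$ and $rw'/w\to-b$, both at a power rate. If $b\ge6$, which is the Joseph--Lundgren range for $q$, then $r^2w^{q-1}<3b^2$ everywhere. Let $\mathcal L=-\Delta-qw^{q-1}$.

\begin{lemma}\label{LE}
If $N\ge5$, let $\psi=0$ and $\zeta=0$, and let $\gamma>b$ be close enough to $b$. If $N\in\{3,4\}$, let $\gamma=\frac{5b}2$. In this case one can choose $\psi\in C^2_{2b}$ with $\mathcal L\psi\in C_0^\infty$, and $\zeta_i\in C_0^\infty$ with $\int\zeta_i\partial_jw=\delta_{ij}$, so that in all dimensions the map
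\[
C^{2,\alpha}_\gamma\times\R\times\R^N\to C^{0,\alpha}_{\gamma+2},\qquad(\phi,t,c)\mapsto\mathcal L(\phi+t\psi)-c\cdot\zeta
\]
has a bounded right inverse.
\end{lemma}

\begin{proof}
We have $r^2qw^{q-1}\to3b(b+2)$. So on spherical harmonics of degree $l$, the decay exponents at infinity are $2b\pm\nu_l$, where
\[
\nu_l^2=b^2-6b+l(l+N-2).
\]
In particular $\nu_1=|b-1|$. Our $\gamma$ is not the real part of any of these exponents. By the weighted theory of \cite{LM} (see \cite{Ma} for H\"older spaces), $\mathcal L:C^{2,\alpha}_\gamma\to C^{0,\alpha}_{\gamma+2}$ is Fredholm. Its range is the annihilator of the space $\mathcal N$ of solutions of $\mathcal L\varphi=0$ with $\varphi=O(r^{\gamma-4b})$. We determine $\mathcal N$ degree by degree.

Let $N\ge5$. Then $4b-\gamma>\max(2b,b+1)$. In degree $1$ the regular solution is $w'$, and $|w'|\simeq r^{-b-1}$ decays too slowly. In degree $0$ with $b<6$, nonzero solutions oscillate with amplitude $r^{-2b}$, which is again too slow. In degree $0$ with $b\ge6$, we have $qw^{q-1}<4b^2r^{-2}$, and Hardy's inequality excludes a nonzero element of $\mathcal N$.

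Let $N\in\{3,4\}$. Then $4b-\gamma=\frac{3b}2$, so $Z=rw'+bw=O(r^{-2b})$ and the $\partial_iw$ belong to $\mathcal N$.

Now let $\varphi(r)$ be a component of degree $l\ge2$ of an element of $\mathcal N$. We claim that $\varphi=o(|w'|)$ at infinity. This is clear for $N\ge5$. For $N\le4$ we have $2b-\nu_l<3b-1<\frac{3b}2$, so $\varphi$ decays with the other exponent $2b+\nu_l>b+1$. Thus $\sigma=\varphi/w'$ tends to $0$ at infinity, and also at $r=0$. It satisfies
\[
\sigma''+\Big(\frac{N-1}r+\frac{2w''}{w'}\Big)\sigma'=\frac{\nu_l^2-\nu_1^2}{r^2}\,\sigma ,
\]
so $\sigma=0$ by the maximum principle.

Hence $\mathcal N=0$ if $N\ge5$, and $\mathcal N$ is spanned by $Z,\partial_1w,\dots,\partial_Nw$ if $N\le4$. In the second case, take $\psi$ smooth and radial, and equal for $r\ge1$ to a radial solution independent of $Z$. Then $\psi\in C^2_{2b}$, and $\int Z\mathcal L\psi$ is a nonzero Wronskian. Take the $\zeta_i$ odd. The pairing of $\mathcal L\psi,\zeta_1,\dots,\zeta_N$ with $\mathcal N$ is then nondegenerate. So the map is onto with finite dimensional kernel, and the lemma follows.
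\end{proof}

\section{A critical point lemma}

Let $\Sigma$ be as in the proof of Theorem~\ref{th1}, and let $\partial\Sigma$ be its boundary in the hyperplane $\sum s_j=0$. Let $\mathbb D=\{(z_2,\dots,z_n):|z_j|\le\delta\}$ and $\mathcal Q=\T^N\times\mathbb D\times\Sigma$.

\begin{lemma}\label{top}
Let $F(\xi,z,s)$ be $C^1$ near $\mathcal Q$, with $s$ restricted to this hyperplane. Assume the following on $\mathcal Q$.

{\rm(a)} If $|z_j|=\delta$, then $z_j\cdot\nabla_{z_j}F>0$.

{\rm(b)} If $s\in\partial\Sigma$, there are $i,j$ with $s_i<\delta$, $s_j>-\delta$ and $(\partial_{s_i}-\partial_{s_j})F>0$.

\noindent Then $F$ has a critical point in $\mathcal Q$.
\end{lemma}

\begin{proof}
Suppose not. Near each point of $\mathcal Q$ there is a constant vector field $V$ such that
\[
dF(V)>0,\qquad z_j\cdot V_{z_j}>0\ \text{ where }|z_j|=\delta,\qquad s_jV_{s_j}\le0\ \text{ where }|s_j|\ge\delta .
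\]
If $z\in\partial\mathbb D$, take $V_{z_j}=z_j$ for the indices with $|z_j|=\delta$, and let all other components vanish. If $z\notin\partial\mathbb D$ and $s\in\partial\Sigma$, take the vector in (b). Otherwise take the gradient of $F$ at the point. The three properties are preserved by convex combinations, so a partition of unity gives a smooth field with these properties near $\mathcal Q$.

Along its flow, $s$ stays in $\Sigma$ and $F$ increases at a rate bounded below. So every orbit starting in $\mathcal Q$ reaches $\{z\in\partial\mathbb D\}$ in finite time. It then leaves $\mathcal Q$ at once, so the hitting time is continuous. Fix $\xi$, and send $z\in\mathbb D$ to the $z$-component of the hitting point of the orbit through $(\xi,z,0)$. This is a retraction of $\mathbb D$ onto $\partial\mathbb D$, which is impossible.
\end{proof}

\end{document}
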